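\documentclass[a4paper, 12pt]{article}
\usepackage{enumerate, theorem}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[height=22.5cm, width=15cm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\parag}[1]{\paragraph{\sc{#1.}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{On the annihilator of trace functions:\\ products of traces and several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parag{Abstract} D. Barlet proved that the differential operators in the elementary symmetric functions of $x_1,\dots,x_k$ which kill all the traces $\sum_j f(x_j)$ are generated by explicit operators of order two. We extend this theorem in two directions. For each $r<k$ and each $\mu\in\C$ we give $\binom{k}{r+1}$ explicit operators of order $r+1$ which generate the annihilator of the products of $r$ $\mu$-trace polynomials. For $k$ points of $\C^n$ we give explicit second order operators on the Hilbert scheme. They generate the annihilator of the traces at each subscheme whose local rings are complete intersections, are planar, or are Gorenstein of embedding dimension three. So Barlet's theorem holds on every Hilbert scheme of points of $\C^n$ which is smooth. It does not hold at all smooth points of the other ones: it fails for ten points of $\C^5$.

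\tableofcontents

\section{Introduction}

Let $\sigma_1,\dots,\sigma_k$ be the elementary symmetric functions of $x_1,\dots,x_k$, and let $\mathcal{W}$ be the Weyl algebra in the variables $\sigma_h$. The main theorem of [B.19] (theorem 5.1.1) gives explicit second order generators for the left ideal of operators killing all the trace functions $T(f):=\sum_j f(x_j)$. Its local version is in [B.21]. It is deformed in [B.26] (proposition 2.2.2): the Newton polynomials are replaced by the Taylor coefficients of $\prod_j(1-x_ju)^{-\mu}$, and the annihilator is again generated in order two. These results, which are the closest ones known to us, concern a single trace of a function of one variable. We remove each of these two restrictions.

In section 2 we consider products of $r$ traces. For {\bf every} $r<k$ and {\bf every} $\mu\in\C$, their annihilator is generated by $\binom{k}{r+1}$ Hankel determinants of order $r+1$ (theorem \ref{products}). The case $r=1$ gives the annihilators described in [B.19] and [B.26]. The general scheme, a comparison of symbols, is that of [B.19]. The new point is a coordinate system in which the determinants need no lower order correction. It also gives a closed formula for the elementary symmetric functions of the $\partial/\partial x_j$, which are computed in [B.19] for $k\leq 3$.

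In sections 3 and 4 the $x_j$ are points of $\C^n$. The space of monic polynomials is then replaced by the Hilbert scheme $\Hilb^k(\C^n)$. Our main result (theorem \ref{main}) is that the explicit second order operators (\ref{T}) generate the annihilator of the traces at each subscheme whose local rings are complete intersections, are planar, or are Gorenstein of embedding dimension three. This covers the {\bf whole} Hilbert scheme whenever it is smooth, in particular for any number of points of the plane. The comparison of symbols is not available here: for $n\geq 2$ the ideal of symbols is already non reduced at a double point. We study instead the support of the torsion of the system.

One would like the same statement at every smooth point of the Hilbert scheme which is a limit of reduced subschemes. Section 5 shows that this is false, even if all second order operators are allowed (theorem \ref{counter}). For $n\geq 3$ and $k\geq 4$ we do not determine the exact set of points where the statement holds, and products of traces are treated only for $n=1$.

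\section{Products of trace functions}

\subsection{Existence}

\parag{Notations} Fix $1\leq r<k$ and $\mu\in\C$. Put $\partial_h:=\partial/\partial\sigma_h$, $\sigma_0:=1$ and
$$P(z):=\prod_{j=1}^k(z-x_j),\qquad c(u):=\prod_{j=1}^k(1-x_ju)=\sum_{h=0}^k(-1)^h\sigma_hu^h.$$
Let $\Delta$ be the discriminant of $P$, and let $(\mu)_j:=\mu(\mu+1)\cdots(\mu+j-1)$. For $\alpha\in\mathbb{N}^k$ put $|\alpha|:=\sum\alpha_h$ and $\|\alpha\|:=\sum h\alpha_h$.

\begin{defn}
The {\bf $\mu$-trace polynomials} are $\Phi_0:=1$ and, for $q\geq 1$,
$$\Phi_q:=\sum_{\|\alpha\|=q}(-1)^{q+|\alpha|}\Big(\prod_{j=\lceil q/k\rceil}^{|\alpha|-1}(\mu+j)\Big)\frac{\sigma^\alpha}{\alpha!}.$$
We denote by $\mathcal{I}_{r,\mu}$ the left ideal of $\mathcal{W}$ killing all the products $\Phi_{q_1}\cdots\Phi_{q_r}$, $q_i\geq 0$.
\end{defn}

The binomial formula gives
\begin{equation}\label{gen}
c(u)^{-\mu}=\sum_{q\geq 0}(\mu)_{\lceil q/k\rceil}\,\Phi_q\,u^q.
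\end{equation}
So for $\mu\notin-\mathbb{N}$ the $\Phi_q$ are the polynomials of [B.26], up to non zero factors. Our normalization keeps them non zero for $\mu\in-\mathbb{N}$, where $c^{-\mu}$ is a polynomial. For $\mu=0$, differentiating (\ref{gen}) in $\mu$ shows that they are non zero multiples of the Newton polynomials. In this case their $r$-fold products span the symmetric polynomials whose monomials involve at most $r$ of the $x_j$.

For $1\leq q\leq k$ the difference $\Phi_q-(-1)^{q-1}\sigma_q$ depends only on $\sigma_1,\dots,\sigma_{q-1}$. So $\Phi_1,\dots,\Phi_k$ are polynomial coordinates on $\C^k$. The corresponding partial derivatives are
$$\delta_q=\sum_{h=q}^k(-1)^{h-1}c_{h-q}\,\partial_h,\qquad{\rm where}\quad c(u)^{\mu+1}=\sum_{j\geq 0}c_ju^j.$$
Indeed this formula gives $\delta_q(c^{-\mu})=\mu u^q$ modulo $u^{k+1}$, which proves the claim for $\mu\neq 0$. The case $\mu=0$ follows by continuity. Let $\zeta_q$ be the symbol of $\delta_q$.

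We also use the vector fields $\nabla_p:=\sum_i x_i^pP'(x_i)^{-1}\partial/\partial x_i$ of [B.19]. They are in $\mathcal{W}$, because
\begin{equation}\label{nabla}
\nabla_{k-h}=(-1)^{h-1}\partial_h\quad(1\leq h\leq k),\qquad\sum_{h=0}^k(-1)^h\sigma_h\nabla_{p+k-h}=0\quad(p\geq 0).
\end{equation}
The symbol of $\nabla_p$ is $\ell_p:=\sum_{q=1}^k\nabla_p(\Phi_q)\,\zeta_q$.

\begin{defn}
For $J\subset[0,k-1]$ with $r+1$ elements let
$$m_J:=\det(\ell_{i+j})_{i\in[0,r],\,j\in J}\in\C[\sigma,\zeta].$$
Define $\mathcal{T}_J\in\mathcal{W}$ by replacing each $\zeta_q$ by $\delta_q$ in $m_J$, the coefficients being written on the left.
\end{defn}

\parag{Example} For $k=2$, $r=1$, $\mu=0$ we have $\delta_1=\partial_1+\sigma_1\partial_2$, $\delta_2=-\partial_2$ and
$$-\mathcal{T}_{\{0,1\}}=\delta_1^2+\sigma_1\delta_1\delta_2+\sigma_2\delta_2^2=\partial_1^2+\sigma_1\partial_1\partial_2+\sigma_2\partial_2^2+\partial_2.$$
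This is the operator $\Sigma_2$ of [B.19].\\

Let $\xi_i:=\sum_{q=1}^k(\partial\Phi_q/\partial x_i)\,\zeta_q$ be the symbol of $\partial/\partial x_i$, and put $\xi_I:=\prod_{i\in I}\xi_i$. As $\ell_p=\sum_i x_i^p\xi_i/P'(x_i)$, the Cauchy--Binet formula gives
\begin{equation}\label{CB}
m_J=\sum_{|I|=r+1}g_{J,I}\,\xi_I,\qquad g_{J,I}:=\frac{\det(x_i^p)_{i\in I,\,p\in[0,r]}\ \det(x_i^j)_{i\in I,\,j\in J}}{\prod_{i\in I}P'(x_i)}.
\end{equation}
The square matrix $(g_{J,I})$ is the product of an exterior power of the Vandermonde matrix by a diagonal matrix. It is invertible where $\Delta\neq 0$.

\begin{prop}\label{exist}
Each $\mathcal{T}_J$ belongs to $\mathcal{I}_{r,\mu}$.
\end{prop}

\parag{Proof} Let $\varepsilon_1,\dots,\varepsilon_k$ be commuting variables with $\varepsilon_i^2=0$, and put
$$c_\varepsilon(u):=\sum_{S\subset[1,k]}(-u)^{|S|}\,\varepsilon_S\prod_{j=0}^{|S|-1}(1+j\mu)\prod_{i\notin S}(1-x_iu).$$
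This polynomial in $u$ has degree at most $k$ and constant term $1$. So there is a morphism of algebras $\rho:\C[\sigma]\to\C[x,\varepsilon]$ which sends the coefficients of $c$ to those of $c_\varepsilon$. For $\mu\neq 0$ the binomial formula gives
$$c_\varepsilon=c\cdot\Big(1+\mu\sum_i\frac{\varepsilon_iu}{1-x_iu}\Big)^{-1/\mu},\qquad{\rm so}\qquad c_\varepsilon^{-\mu}=c^{-\mu}+\sum_i\varepsilon_i\frac{\partial(c^{-\mu})}{\partial x_i}.$$
By (\ref{gen}) we obtain, for $\mu\notin-\mathbb{N}$,
\begin{equation}\label{rho}
\rho(\Phi_q)=\Phi_q+\sum_i\varepsilon_i\frac{\partial\Phi_q}{\partial x_i}\qquad\forall q\geq 0.
\end{equation}
Both sides are polynomial in $\mu$, so (\ref{rho}) holds for all $\mu$.

Let $Y_I(F)$ be the coefficient of $\varepsilon_I$ in $\rho(F)$. Apply Taylor's formula in the coordinates $\Phi_1,\dots,\Phi_k$, using (\ref{rho}) for $q\leq k$. It shows that $Y_I$ is obtained from $\xi_I$ by replacing $\zeta_q$ by $\delta_q$, with the coefficients on the left. Hence $\mathcal{T}_J=\sum_I g_{J,I}Y_I$. On the other hand (\ref{rho}) shows that $\rho(\Phi_{q_1}\cdots\Phi_{q_r})$ has degree at most $r$ in $\varepsilon$. So $Y_I$ kills this product when $|I|=r+1$.$\hfill\blacksquare$

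\subsection{Symbols}

Let $\mathfrak{a}$ be the ideal of $\C[\sigma,\zeta]$ generated by the $m_J$.

\begin{lemma}\label{nzd}
The discriminant is not a zero divisor in $\C[\sigma,\zeta]/\mathfrak{a}$.
\end{lemma}

\parag{Proof} Fix $\sigma$. By (\ref{nabla}), a covector at $\sigma$ is the same as a linear form $\eta$ on $\C[z]/(P)$, with $\eta(z^p)=\ell_p$ for all $p$. The $m_J$ are the maximal minors of the $(r+1,k)$ matrix $(\eta(z^{i+j}))$. They all vanish if and only if $\eta$ kills the ideal generated by some non zero polynomial of degree at most $r$. This ideal is also generated by a monic divisor of $P$ of degree at most $r$, and there are finitely many of these. So the fibers of the zero set of $\mathfrak{a}$ over $\C^k$ have dimension at most $r$, and $\mathfrak{a}$ has codimension at least $k-r$.

By [E-N], a proper ideal of a polynomial ring which is generated by the maximal minors of an $(r+1,k)$ matrix, and has codimension at least $k-r$, has all its associated primes of codimension $k-r$. The fiber estimate shows that $\mathfrak{a}+(\Delta)$ has codimension at least $k-r+1$. So $\Delta$ lies in no associated prime.$\hfill\blacksquare$

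\begin{lemma}\label{vanish}
Let $L\in\mathcal{I}_{r,\mu}$ have order $d$. On $\{\Delta\neq 0\}$, each monomial in $\xi_1,\dots,\xi_k$ which occurs in the symbol of $L$ involves at least $r+1$ variables.
\end{lemma}

\parag{Proof} If $\mu\notin-\mathbb{N}$ put $G:=c^{-\mu}$ and $\beta:=\mu$. If $\mu=-p$ with $p\in\mathbb{N}$ put
$$G:=(\partial/\partial u)^{pk+1}\big(c^p\log c\big),\qquad\beta:=pk+1-p.$$
In the second case $G$ is rational, since $c^p$ has degree at most $pk$ in $u$. In both cases $\beta\notin-\mathbb{N}$ and the following holds.
\begin{enumerate}[i)]
\item Each Taylor coefficient of $G$ at $u=0$ is a constant multiple of some $\Phi_q$. In the second case, differentiate (\ref{gen}) in $\mu$ and note that $(-p)_{\lceil q/k\rceil}=0$ for $q>pk$.
\item If the $x_j$ are distinct and non zero, then near $u=1/x_i$ each branch of $G$ is the product of $(1-x_iu)^{-\beta}$ by an invertible holomorphic function of $(x,u)$.
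\end{enumerate}
By i), $L$ kills $\Pi:=\prod_{i=1}^rG(x,u_i)$. Write $L=\sum_\nu b_\nu(x)\,(\partial/\partial x)^\nu$ and fix $x$ as in ii). The quotients $(\partial/\partial x)^\nu\Pi\big/\Pi$ are rational in $u_1,\dots,u_r$, so $L(\Pi)/\Pi=0$ is an identity of rational functions. Substitute $1-x_iu_i=\tau/y_i$, multiply by $\tau^d$ and let $\tau$ go to $0$. By ii) we obtain
$$\sum_{|\nu|=d,\ \nu_{r+1}=\dots=\nu_k=0}b_\nu(x)\prod_{i=1}^r(\beta)_{\nu_i}(y_i/x_i)^{\nu_i}=0\qquad\forall y\in(\C^*)^r.$$
So these $b_\nu$ vanish. The same argument applies to any set of $r$ indices.$\hfill\blacksquare$

\subsection{The theorem}

\begin{thm}\label{products}
For all $1\leq r<k$ and all $\mu\in\C$, the left ideal $\mathcal{I}_{r,\mu}$ is generated by the $\binom{k}{r+1}$ operators $\mathcal{T}_J$, and its ideal of symbols is generated by the $m_J$. It contains no non zero operator of order at most $r$. Its elements of order at most $r+1$ form a free $\C[\sigma]$-module with basis $(\mathcal{T}_J)$.
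\end{thm}

\parag{Proof} Let $L\in\mathcal{I}_{r,\mu}$ be non zero of order $d$. By lemma \ref{vanish} and (\ref{CB}), its symbol is in the ideal generated by $\mathfrak{a}$ in $\C[x,\Delta^{-1},\zeta]$. Averaging over $\mathfrak{S}_k$ and using lemma \ref{nzd}, we see that it is in $\mathfrak{a}$. So $d\geq r+1$, and there are $L_J\in\mathcal{W}$ of order at most $d-r-1$ such that $L-\sum_JL_J\mathcal{T}_J$ has order less than $d$. This difference is in $\mathcal{I}_{r,\mu}$ by proposition \ref{exist}, and we conclude by induction on $d$. The $\mathcal{T}_J$ are independent over $\C[\sigma]$ by (\ref{CB}).$\hfill\blacksquare$

\parag{Remarks}
\begin{enumerate}
\item The theorem also holds for germs of operators with holomorphic coefficients. Indeed lemma \ref{vanish} is proved at a fixed $x$, and lemma \ref{nzd} is preserved by flat extension of the coefficients.
\item For $\mu=0$ the morphism $\rho$ is the substitution $x_i\mapsto x_i+\varepsilon_i$. So $Y_I=\prod_{i\in I}\partial/\partial x_i$, and $\xi_i=\sum_q\zeta_qx_i^{q-1}$. Let $C$ be the companion matrix of $P$. Then the $h$-th elementary symmetric function of the $\partial/\partial x_i$ is the coefficient of $t^h$ in
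$$\det\Big(1+t\sum_{q=1}^k\zeta_qC^{q-1}\Big),\qquad\zeta_q\mapsto\delta_q=(-1)^{q-1}\sum_{h=q}^k\sigma_{h-q}\partial_h,$$
the coefficients being written on the left before the substitution. Up to sign, these $\delta_q$ are classical operators of Hammond and MacMahon.
\item For generic $\mu$ our products span the Jack polynomials with at most $r$ rows (see [M], VI.10). For $k=r+1$, an operator of order $k$ killing them is classically obtained from Sekiguchi's determinant.
\end{enumerate}

\section{Trace functions in several variables}

\subsection{Some second order operators}

\parag{Notations}
\begin{itemize}
\item Let $X:=\C^n$ and $R:=\C[z_1,\dots,z_n]$. A point $Z$ of $\Hilb^k(X)$ is given by an ideal $I_Z$ of colength $k$ in $R$. Let $N^\circ$ be the open set of reduced subschemes $\{x_1,\dots,x_k\}$. The components $x_{i\alpha}$ of the $x_i$ are local coordinates on $N^\circ$.
\item Let $N$ be the complex manifold of the smooth points of $\Hilb^k(X)$ which lie in the closure of $N^\circ$. For $n=1$ it is $\C^k$, with coordinates $\sigma_h$.
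\item For $f\in R$, let $T(f)(Z)$ be the trace of the multiplication by $f$ on $R/I_Z$. On $N^\circ$ it equals $\sum_if(x_i)$. Let $\mathcal{I}\subset D_N$ be the sheaf of holomorphic differential operators killing all the $T(f)$.
\item The tangent space at $Z$ is $\Hom_R(I_Z,R/I_Z)$. So $R$ acts on tangent vectors and on vector fields. For $a\in R$ and a vector field $v$ we have on $N^\circ$
\begin{equation}\label{shock}
(av)(x_{i\alpha})=a(x_i)\,v(x_{i\alpha}).
\end{equation}
\end{itemize}

\begin{defn}
For local holomorphic vector fields $v,w$ on $N$ and linear forms $a,b$ on $X$, define on $N^\circ$
\begin{equation}\label{T}
\mathcal{T}(v,w;a,b):=\sum_{i\neq j}a(x_i-x_j)\,b(x_i-x_j)\sum_{\alpha,\beta}v(x_{i\alpha})\,w(x_{j\beta})\,\frac{\partial^2}{\partial x_{i\alpha}\partial x_{j\beta}}.
\end{equation}
\end{defn}

This operator kills each $T(f)$. It is $\mathcal{O}_N$-bilinear in $(v,w)$ and bilinear in $(a,b)$, so locally a finite number of these operators generate all of them. By (\ref{shock}) its symbol is
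\begin{equation}\label{symb}
(abv)\,w+v\,(abw)-(av)(bw)-(bv)(aw).
\end{equation}
This expression does not change if constants are added to $a$ and $b$.

\begin{lemma}\label{generic}
On $N^\circ$ the operators $(\ref{T})$ generate $\mathcal{I}$, the quotient $D_N/\mathcal{I}$ is locally $\mathcal{O}_N$-free, and $\mathcal{I}$ kills each function $f(x_i)$. No non zero germ of $\mathcal{I}$ on $N$ has order at most $1$.
\end{lemma}

\parag{Proof} For $i\neq j$ take $v=\partial/\partial x_{i\alpha}$, $w=\partial/\partial x_{j\beta}$ and $a=b$ with $a(x_i-x_j)\neq 0$. We see that the operators (\ref{T}) generate the same ideal as the mixed derivatives $\partial^2/\partial x_{i\alpha}\partial x_{j\beta}$, $i\neq j$. The quotient by this ideal has for basis $1$ and the $(\partial/\partial x_i)^\gamma$, $\gamma\in\mathbb{N}^n\setminus\{0\}$. The jets of $f$ at distinct points can be prescribed arbitrarily, so no non zero combination of these elements kills all the $T(f)$. The last assertion follows because $N^\circ$ is dense.$\hfill\blacksquare$

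\subsection{Local equations}\label{local}

\begin{defn}
We say that $Z$ is {\bf admissible} if each of its local rings is a complete intersection, or has embedding dimension at most $2$, or is Gorenstein of embedding dimension at most $3$.
\end{defn}

These conditions are open, so admissible subschemes form an open set $N^{ad}$ of $\Hilb^k(X)$. We consider three types of vector spaces $W=W'\oplus\C^e$, each with a cone $\Sigma=\Sigma'\times\{0\}$.
\begin{enumerate}[(a)]
\item $W'=\Sigma'=0$ and $e=n$.
\item $W'$ is the space of $(m,m+1)$ matrices, $m\geq 2$; $\Sigma'$ is defined by the $m+1$ maximal minors; $e=n-2$.
\item $W'$ is the space of skew-symmetric matrices of size $2m+1$, $m\geq 2$; $\Sigma'$ is defined by the $2m+1$ Pfaffians of size $2m$; $e=n-3$.
\end{enumerate}
In each case $\Sigma$ is reduced and Cohen--Macaulay of codimension $n$. At a non zero point of $\Sigma$ its ideal needs fewer generators than at $0$, as one sees by splitting off an invertible block. Let $\Gamma\subset GL(W)$ be the group generated by $GL(\C^e)$, by the maps $(w',t)\mapsto(w'+h(t),t)$ with $h$ linear, and by the operations on rows and columns (simultaneous ones in case (c)). It preserves $\Sigma$. Let $\mathfrak{g}$ be its Lie algebra.

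We use the following classical facts. They consist of the structure theorems of Hilbert--Burch and Buchsbaum--Eisenbud [B-E] and of the lifting of the corresponding matrices; see [H], sections 8 and 9.

\begin{quote}
{\it Let $Z$ be admissible with support $\{0\}$. There is a pair $(W,\Sigma)$ as above and a polynomial map $\varphi_0:X\to W$ with $\varphi_0(0)=0$, such that the equations of $\Sigma$ pull back to a minimal system of generators of $I_Z$ at $0$. Every first order deformation of $Z$ in $X$ is given near $0$ by $(\varphi_0+\epsilon v)^{-1}(\Sigma)$, for some $v\in R\otimes W$.}
\end{quote}

In cases (b) and (c), the last $e$ components of $\varphi_0$ define a smooth germ of dimension $2$ or $3$ containing $Z$, and the cited results are applied in this germ.

Fix $d\geq\max(\deg\varphi_0,k+2)$. Let $V$ be the space of polynomial maps $X\to W$ of degree at most $d$, and $V'$ the subspace of those of degree at most $d-2$. For $\varphi\in V$ near $\varphi_0$ let $\kappa(\varphi)$ be the part of $\varphi^{-1}(\Sigma)$ which is near $0$. The map $(\varphi,z)\mapsto\varphi(z)$ is a submersion. So the total space of this family is Cohen--Macaulay of dimension $\dim V$, and being finite over a neighborhood of $\varphi_0$ it is flat. Thus $\kappa$ is a holomorphic map to $\Hilb^k(X)$.

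The differential of $\kappa$ at $\varphi$ is the restriction to $V$ of an $R$-linear map defined on $R\otimes W$. At $\varphi_0$ this map is onto. It kills the terms of degree at least $k$, so it is already onto on $V'$. Therefore $\Hilb^k(X)$ is smooth at $Z$ and {\bf $\kappa$ is a submersion}. For general small $w\in W$ the scheme $\kappa(\varphi_0+w)$ is reduced, by Sard's theorem, so $Z\in N$. Near a disjoint union $Z'\sqcup Z''$ the Hilbert scheme is a product $N'\times N''$ of neighborhoods of $Z'$ and $Z''$. Hence $N^{ad}\subset N$.

For $v\in V$ let $\partial_v$ be the corresponding constant vector field on $V$. For $v,w\in V'$ and linear forms $a,b$ put
$$\mathcal{A}(v,w;a,b):=\partial_{abv}\partial_w+\partial_v\partial_{abw}-\partial_{av}\partial_{bw}-\partial_{bv}\partial_{aw}.$$
For $g\in\mathfrak{g}$ let $\theta_g$ be the linear vector field $\varphi\mapsto g\varphi$. Let $\mathcal{K}$ be the left ideal generated by the $\mathcal{A}(v,w;a,b)$ and the $\theta_g$ in the Weyl algebra $D(V)$ of $V$.

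\begin{prop}\label{holo}
The operators $(\ref{T})$ are holomorphic on $N^{ad}$. Let $\mathcal{J}\subset\mathcal{I}$ be the left ideal which they generate on $N^{ad}$, and let $\mathcal{M}:=D_N/\mathcal{J}$. In the situation above, $\mathcal{K}$ kills the generator $1\otimes 1$ of the $D_V$-module $\kappa^*\mathcal{M}$.
\end{prop}

\parag{Proof} On $\kappa^{-1}(N^\circ)$ write $a$ and $f$ for the functions $a(x_i)$ and $f(x_i)$ of $\varphi$. By (\ref{shock}) we have $\partial_{av}f=a\,\partial_vf$, and so
$$\partial_{av}^2f=a\,\partial_va\,\partial_vf+a\,\partial_v(a\,\partial_vf)=\partial_v(a^2\,\partial_vf)=\partial_v\partial_{a^2v}f.$$
(This is the classical passage from the shock wave equation to Mayr's relations for the roots of a polynomial; compare [S].) As $\mathcal{A}(v,w;a,b)$ is symmetric in $(v,w)$ and in $(a,b)$, polarization shows that it kills each $x_{i\alpha}$.

Choose a frame $(e_p)$ of vector fields near $Z$, and write $d\kappa(v)=\sum_pv_pe_p$ with $v_p\in\mathcal{O}_V$. For a local function $F$ on $N^\circ$ the chain rule now gives
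\begin{equation}\label{pull}
\mathcal{A}(v,w;a,b)(F\circ\kappa)=\sum_{p,q}v_p\,w_q\,\big(\mathcal{T}(e_p,e_q;a,b)F\big)\circ\kappa.
\end{equation}
Let $v$ and $w$ run through elements of $V'$ whose images form a basis of the tangent space at $Z$, and restrict (\ref{pull}) to a local section of $\kappa$. Solving this linear system shows that the $\mathcal{T}(e_p,e_q;a,b)$ are holomorphic near $Z$.

At a disjoint union we take $v$ and $w$ in frames of the factors. If they come from the same factor, we find the operator of this factor. If not, the operator is (\ref{symb}), read as a sum of products of commuting vector fields. This proves the first assertion. The last one follows from (\ref{pull}) and from the fact that $\theta_g$ is tangent to the fibers of $\kappa$.$\hfill\blacksquare$\\

We refer to [K] for general facts on coherent $D$-modules. The sheaf $\mathcal{M}$ is an increasing union of coherent $\mathcal{O}_N$-modules, and it is locally free on $N^\circ$. So its $\mathcal{O}_N$-torsion consists of the sections which vanish on $N^\circ$. The torsion is an increasing union of coherent $D_N$-submodules, hence it is a coherent $D_N$-module. It contains $\mathcal{I}/\mathcal{J}$ by lemma \ref{generic}. So our problem is to prove that {\bf $\mathcal{M}$ has no torsion}.

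\begin{lemma}\label{split}
Let $Z=Z'\sqcup Z''$ be admissible. If the corresponding modules $\mathcal{M}'$ and $\mathcal{M}''$ have no torsion near $Z'$ and $Z''$, then $\mathcal{M}$ has no torsion near $Z$.
\end{lemma}

\parag{Proof} Let $p',p''$ be the projections of $N'\times N''$. The ideal $\mathcal{J}$ contains $\mathcal{J}'$ and $\mathcal{J}''$. Choose a linear form $a$ whose values on the supports of $Z'$ and $Z''$ are disjoint. Let $v$ and $w$ be vector fields on $N'$ and $N''$. Then $\mathcal{T}(v,w;a,a)$ is the image of $(a\otimes 1-1\otimes a)^2(v\otimes w)$ under the $\mathcal{O}_N$-linear product map $p'^*T_{N'}\otimes p''^*T_{N''}\to D_N$. The endomorphism $a\otimes 1-1\otimes a$ is invertible near $Z$, so $\mathcal{J}$ contains all the products $vw$.

Write $\mathcal{M}=\mathcal{O}_N\oplus\mathcal{M}_+$, where $\mathcal{M}_+$ is the image of the operators without term of order $0$. We have obtained a surjection
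$$p'^*\mathcal{M}'_+\oplus p''^*\mathcal{M}''_+\longrightarrow\mathcal{M}_+.$$
It is bijective on $N^\circ$, by the basis in the proof of lemma \ref{generic}. Its source has no torsion, since $p'$ and $p''$ are flat and torsion free coherent sheaves embed locally in free ones. So it is bijective.$\hfill\blacksquare$

\subsection{The double point}

\begin{prop}\label{double}
For $k=2$ and any $n$, the module $\mathcal{M}$ has no torsion.
\end{prop}

\parag{Proof} After a linear change in $X$, there are coordinates $y\in\C^n$, $s$, $\beta_2,\dots,\beta_n$ near a given double point such that the two points are $y\pm t(1,\beta_2,\dots,\beta_n)$, with $t^2=s$. The indices $l,m$ run through $[2,n]$. We use the frame
$$\partial_s,\qquad\eta_l:=\frac{\partial}{\partial y_l},\qquad\chi_l:=\frac{\partial}{\partial\beta_l},\qquad\lambda:=\frac{\partial}{\partial y_1}+\sum_l\beta_l\eta_l.$$
Its only non zero brackets are $[\chi_l,\lambda]=\eta_l$. Put $L_l:=2\partial_s\chi_l-\eta_l\lambda$ and
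\begin{align*}
A&:=4s\partial_s^2+2\partial_s-\lambda^2, & B_{lm}&:=\chi_l\chi_m-s\eta_l\eta_m,\\
C_l&:=\lambda\chi_l-2s\eta_l\partial_s, & E_l&:=sL_l-\chi_l.
\end{align*}
For $\zeta\in\C^n$ let $\hat\lambda:=\zeta_1+\sum_l\beta_l\zeta_l$ and
$$F:=e^{\langle\zeta,y\rangle}\cosh(t\hat\lambda),\qquad G:=e^{\langle\zeta,y\rangle}\sinh(t\hat\lambda)/t.$$
As $2F$ is the trace of $e^{\langle\zeta,z\rangle}$, an operator is in $\mathcal{I}$ if and only if it kills $F$ for all $\zeta$. We have
$$2\partial_sF=\hat\lambda G,\quad(2s\partial_s+1)G=\hat\lambda F,\quad\chi_lF=s\zeta_lG,\quad\chi_lG=\zeta_lF,\quad L_lF=\zeta_lG.$$
So $A,B_{lm},C_l,E_l$ are in $\mathcal{I}$.

The function $a:=z_1-y_1$ acts on vector fields by $a(2\partial_s)=\lambda$, $a\eta_l=\chi_l$ and $a^2=s$. The symbol of $\frac12\mathcal{T}(v,w;z_1,z_1)$ is $s\,vw-(av)(aw)$. For
$$(v,w)=(2\partial_s,2\partial_s),\quad(\eta_l,\eta_m),\quad(2\partial_s,\eta_l),\quad(2\partial_s,\chi_l)$$
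we find the symbols of $A$, $-B_{lm}$, $-C_l$, $E_l$. By lemma \ref{generic} an element of order $2$ of $\mathcal{I}$ is determined by its symbol. So these four families are in $\mathcal{J}$. A direct expansion gives
\begin{equation}\label{third}
\begin{aligned}
\lambda L_l-2\eta_l\partial_s&=2\partial_sC_l+\eta_lA,\\
\chi_mL_l-\eta_l\eta_m&=2\partial_sB_{lm}-\eta_lC_m,\\
\eta_mL_l-\eta_lL_m&=2\partial_s\big(\chi_mC_l-\lambda B_{lm}+\eta_lE_m\big).
\end{aligned}
\end{equation}
Let $\one$, $g_l$ and $h$ be the classes of $1$, $L_l$ and $\lambda$ in $\mathcal{M}$. We obtain
\begin{align*}
\chi_l\one&=sg_l, & \lambda g_l&=2\eta_l\partial_s\one, & \lambda h&=(4s\partial_s^2+2\partial_s)\one,\\
\eta_mg_l&=\eta_lg_m, & \chi_mg_l&=\eta_l\eta_m\one, & \chi_lh&=(2s\partial_s+1)\eta_l\one,
\end{align*}
and $\eta_lh=(2s\partial_s+1)g_l$ by the definition of $L_l$. So the $\mathcal{O}_N$-module generated by the elements
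\begin{equation}\label{basis}
\partial_s^i\eta^\gamma\one,\qquad\partial_s^i\eta^\gamma g_l,\qquad\partial_s^ih
\end{equation}
is stable under our frame, and it is equal to $\mathcal{M}$. Here $\eta^\gamma g_l$ depends only on the monomial $\eta^\gamma\eta_l$, and we count it once.

Apply the elements (\ref{basis}) to $F$ and put $s=0$. Up to non zero constants and the factor $e^{\langle\zeta,y\rangle}$ we get
$$\hat\lambda^{2i}\zeta^\gamma,\qquad\hat\lambda^{2i+1}\zeta^\gamma\zeta_l,\qquad\hat\lambda^{2i+1}.$$
These are distinct monomials in the independent linear forms $\hat\lambda,\zeta_2,\dots,\zeta_n$. So if a combination of the elements (\ref{basis}) kills $F$ for all $\zeta$, its coefficients are divisible by $s$. Dividing by $s$ and repeating, we see that they are zero. A torsion element kills $F$, so it is zero.$\hfill\blacksquare$

\parag{Remark} Let $n\geq 2$. By (\ref{third}) the square of the symbol of $L_l$ is a symbol of $\mathcal{I}$. The symbol of $L_l$ is not one, since on $N^\circ$ the only element of $\mathcal{I}$ with this symbol is $L_l-\chi_l/s$. So the ideal of symbols of $\mathcal{I}$ is not reduced, contrary to the case $n=1$.

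\section{The solution in several variables}

\subsection{An elimination}

We keep the notations of paragraph \ref{local}, and we view $W\subset V$ as the constant maps.

\begin{prop}\label{elim}
In cases {\rm(b)} and {\rm(c)}, the ideal $\mathcal{K}$ contains a non zero polynomial in the $\partial_w$, $w\in W$, with constant coefficients.
\end{prop}

\parag{Proof} Identify the ring of these polynomials with $S:=\Sym W$, and let $\K$ be its field of fractions. The non zero elements of $S$ can be inverted in $D(V)$: after a Fourier transform this is a localization of the coefficients. Let $\one$ be the class of $1$ in $\K\otimes_S(D(V)/\mathcal{K})$. We assume $\one\neq 0$ and look for a contradiction.

Extend $v\mapsto\partial_v$ by $\K$-linearity to $V\otimes\K$. These operators commute, and $\mathcal{A}(v,w;a,b)\one=0$ for $v,w\in V'\otimes\K$. The map $w\mapsto\partial_w$ is a linear form $\psi:W\otimes\K\to\K$, namely the generic point of $W^*$. Let $H$ be its kernel.

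{\it First step: an alternating form.} For $w,w'\in H$ we have
$$\mathcal{A}(w,w;a,b)=-2\,\partial_{aw}\partial_{bw},\qquad\mathcal{A}(w,w';a,a)=-2\,\partial_{aw}\partial_{aw'}.$$
So the expression $\partial_{a_1w_1}\cdots\partial_{a_pw_p}\one$ is alternating in the vectors $w_i\in H$, and also in the linear forms $a_i$. In particular it vanishes for $p>n$. Let $p\in[0,n]$ be the largest integer for which it is not identically zero, and fix $a_1,\dots,a_p$ such that
$$\Omega(w_1,\dots,w_p):=\partial_{a_1w_1}\cdots\partial_{a_pw_p}\one$$
is a non zero alternating form on $H$. We claim that
\begin{equation}\label{socle}
\partial_{hw}\,\Omega(w_1,\dots,w_p)=0\qquad\forall w\in H,\ \forall h\in R\ {\rm with}\ \deg h\leq d.
\end{equation}
For $\deg h\leq 1$ this follows from $\partial_w=0$ and the choice of $p$. For the induction step take $w_0\in W\setminus\{0\}$. The operator
$$\mathcal{A}(hw,w_0;a,b)=\partial_{w_0}\partial_{abhw}+\partial_{abw_0}\partial_{hw}-\partial_{bw_0}\partial_{ahw}-\partial_{aw_0}\partial_{bhw}$$
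kills the values of $\Omega$, and $\partial_{w_0}$ is invertible. This proves (\ref{socle}).

{\it Second step: the action of the stabilizer of $\psi$.} Let $g=\sum_if_ig_i$, with $f_i\in\K$ and $g_i\in\mathfrak{g}$, satisfy $\psi\circ g=0$. We compute the action of $\theta:=\sum_if_i\theta_{g_i}$ on the values of $\Omega$ in two ways.

Take a basis $(e_j)$ of $V$ made of the products of monomials by the vectors of a basis of $W$, and let $(t_j)$ be the dual coordinates. Then $\theta_{g_i}=\sum_jt_j\partial_{g_ie_j}$, and so
$$\theta=\sum_jt_j\,\partial_{ge_j}+\sum_{i,j}[f_i,t_j]\,\partial_{g_ie_j}.$$
The first sum kills the values of $\Omega$, by (\ref{socle}), because $g$ maps $W$ into $H$. The bracket $[f_i,t_j]$ is the partial derivative $\partial f_i/\partial e_j$ when $e_j\in W$, and is zero otherwise. For $e_j\in W$ we have $\sum_if_i\,\partial_{g_ie_j}=0$ in $\K$. Differentiating this with respect to $e_j$ and summing over $j$, we see that the second sum equals $-\tr(g)$, the trace being taken on $W$.

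On the other hand $\theta_{g_i}Q\one=-[Q,\theta_{g_i}]\one$ for $Q\in\K\otimes_S\Sym V$. The derivation $Q\mapsto\sum_if_i[Q,\theta_{g_i}]$ sends $\partial_v$ to $\partial_{gv}$ for $v\in V$. So it vanishes on $S$, and it is $\K$-linear. Comparing the two computations gives
\begin{equation}\label{weight}
\sum_{i=1}^p\Omega(w_1,\dots,gw_i,\dots,w_p)=\tr(g)\,\Omega(w_1,\dots,w_p).
\end{equation}

{\it Third step: linear algebra.} Composing with a $\K$-linear form, we may assume that $\Omega$ has scalar values. We extend the scalars to an algebraic closure of $\K$, and we may then replace $\psi$ by a conjugate under $\Gamma$. Write an element of $W$ as $(M,y,t)$. Here $M$ is the upper left square block of the matrix, of size $m$ in case (b) and $2m$ in case (c), $y$ is the column to the right of $M$, and $t\in\C^e$. Since $\psi$ has maximal rank on $W'$, we can arrange that $\psi$ depends only on $M$, and that $\psi=\tr M$ in case (b).

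Let $W_1:=\{M=0\}\subset H$. The projection $g(M,y,t):=(0,y,t)$ is in $\mathfrak{g}$ and satisfies $\psi\circ g=0$. Apply (\ref{weight}) to eigenvectors $w_1,\dots,w_p$ of $g$ on which $\Omega$ is not zero. It shows that exactly $\dim W_1$ of them are in $W_1$. Hence
$$n\geq p\geq\dim W_1=\begin{cases}n+m-2&\text{in case (b),}\\ n+2m-3&\text{in case (c).}\end{cases}$$
As $m\geq 2$, we are in case (b) with $m=2$ and $p=n$, and $\Omega$ restricts to a volume form on $W_1$.

Now take the column operation $g(M,y,t):=(0,M\xi,0)$, where $\xi\neq 0$ is a fixed vector. It has trace zero, it kills $W_1$, and $\psi\circ g=0$. Choose $w_1=(M,0,0)$ with $\tr M=0$ and $M\xi\neq 0$. Complete $gw_1$ to a basis $gw_1,w_2,\dots,w_n$ of $W_1$. Then the left side of (\ref{weight}) is not zero and the right side is zero. This is the required contradiction.$\hfill\blacksquare$

\subsection{The main theorem}

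\begin{thm}\label{main}
Let $n,k\geq 1$ and let $Z\in\Hilb^k(\C^n)$. Assume that each local ring of $Z$ is a complete intersection, or has embedding dimension at most $2$, or is Gorenstein of embedding dimension at most $3$. Then near $Z$ the second order operators $(\ref{T})$ are holomorphic, and they generate the left ideal of all the differential operators which kill the trace functions.
\end{thm}

The idea of locating the support of a module by means of its conormal bundle is used for $n=1$ in [B.21], to study holonomic quotients of the trace system.

\parag{Proof} We prove by induction on $k$ that $\mathcal{M}$ has no torsion on $N^{ad}$. Lemma \ref{generic} gives the case $k=1$ and proposition \ref{double} the case $k=2$. Let $k\geq 3$, and assume that the support $Y$ of the torsion is not empty. It is a nowhere dense analytic subset of $N^{ad}$, and it is stable under the translations of $X$. By lemma \ref{split} and the induction hypothesis, each subscheme in $Y$ is supported at a single point.

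Among the smooth points of $Y$, choose $Z$ such that the minimal number of generators of $I_Z$ at the support of $Z$ is as small as possible. Translate this support to $0$ and use the notations of paragraph \ref{local}. Then $\tilde Y:=\kappa^{-1}(Y)$ is a submanifold of positive codimension near $\varphi_0$. The characteristic variety of a coherent $D$-module contains the conormal bundle of the smooth part of its support. Apply this to the torsion and to its pull back by the submersion $\kappa$. We find that the symbols of $\mathcal{J}$ vanish on $T_Y^*N$ near $Z$ and, by proposition \ref{holo}, that the symbols of $\mathcal{K}$ vanish on $T_{\tilde Y}^*V$.

Let $\varphi\in\tilde Y$ be near $\varphi_0$, let $z$ be the support of $\kappa(\varphi)$, and let $\eta$ be conormal to $Y$ at $\kappa(\varphi)$. We have the following three properties.
\begin{enumerate}[i)]
\item $\varphi(z)=0$. Otherwise the ideal of $\kappa(\varphi)$ would need fewer generators than that of $Z$.
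\item The pull back of $\eta$ to $V$ is $v\mapsto\psi(v(z))$, for some $\psi\in W^*$. Indeed, let $a$ be an affine function vanishing at $z$. It acts nilpotently on the tangent space $T$ at $\kappa(\varphi)$, and (\ref{symb}) gives $\eta(av)^2=\eta(v)\,\eta(a^2v)$ for all $v\in T$. If $\eta$ kills $a^{j+1}T$ with $j\geq 1$, then taking $v\in a^{j-1}T$ shows that it kills $a^jT$. So $\eta$ kills $aT$. The claim follows from the $R$-linearity of the map $R\otimes W\to T$.
\item $\psi\circ d\varphi(z)=0$. Indeed the vectors $\partial\varphi/\partial z_\alpha\in V$ are tangent to $\tilde Y$, since $Y$ is stable under translations.
\end{enumerate}
The point $z$ is the barycenter of $\kappa(\varphi)$, so it is holomorphic in $\varphi$. We have thus defined an injective holomorphic map from the complement of the zero section in $T_{\tilde Y}^*V$ to
$$\Lambda:=\big\{(\varphi,z,\psi)\in V\times X\times(W^*\setminus\{0\})\ /\ \varphi(z)=0,\ \psi\circ d\varphi(z)=0\big\}.$$
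Now $\Lambda$ is a vector bundle over $X\times(W^*\setminus\{0\})$, whose fibers have codimension $\dim W+n$ in $V$. So $\Lambda$ is a connected manifold of dimension $\dim V$. This is also the dimension of $T_{\tilde Y}^*V$. Therefore the image of our map is a non empty open subset of $\Lambda$.

In case (a), at a general point of $\Lambda$ the map $d\varphi(z)$ has rank $n-1$, and the quadratic form $\psi\circ d^2\varphi(z)$ is not zero on its kernel. Then $\varphi^{-1}(0)$ has length $2$ at $z$. This contradicts $k\geq 3$.

In cases (b) and (c), the symbol of the operator of proposition \ref{elim} is a non zero polynomial in $\psi$. It vanishes on $T_{\tilde Y}^*V$, hence on a non empty open subset of $W^*$. This is again a contradiction. So $Y$ is empty and $\mathcal{I}=\mathcal{J}$.$\hfill\blacksquare$\\

It is classical that $\Hilb^k(\C^n)$ is smooth if and only if $n\leq 2$ or $k\leq 3$ (see [F] for $n=2$). In these cases every local ring has embedding dimension at most $2$. So we obtain:

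\begin{cor}
On every smooth Hilbert scheme $\Hilb^k(\C^n)$, in particular on $\Hilb^k(\C^2)$ for all $k$, the annihilator of the trace functions is generated at each point by the second order operators $(\ref{T})$.
\end{cor}

\section{A complement}

\subsection{A smooth point where order two is not enough}

We use one external example. It is recalled in [NG], section 2.3; see also [G-K-S] on the smoothability of algebras of length $10$. It plays no role in the previous sections.

\begin{quote}
{\it There is a homogeneous ideal $I\subset\C[z_1,\dots,z_5]$, generated by quadrics and with Hilbert function $(1,5,4)$, which defines a smooth point $Z$ of $\Hilb^{10}(\C^5)$ lying in the closure of the reduced subschemes.}
\end{quote}

\begin{thm}\label{counter}
For $n=5$ and $k=10$, there are points of the manifold $N$ at which $\mathcal{I}$ is not generated by operators of order at most $2$.
\end{thm}

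\parag{Proof} We first describe $N$ near $Z$. The tangent space $\Hom_R(I,R/I)$ has dimension $50$, and it splits by degree as $T_0\oplus T_{-1}\oplus T_{-2}$. As $\dim I_2=11$ and $(R/I)_2$ is in the socle, $\dim T_0=44$. The five translations $\partial/\partial z_\alpha$ are independent elements of $T_{-1}$. Suppose that $T_{-2}$ contains some $\phi\neq 0$. Then $\dim T_{-1}=5$, so $T_{-1}$ is spanned by the $z_\alpha\phi$. A non zero quadric of $I$ killed by $\phi$ would then be killed by all the $\partial/\partial z_\alpha$, which is impossible. So $T_{-2}=0$ and $\dim T_{-1}=6$.

The barycenter $y$ gives a decomposition $N=X\times N_0$. The homotheties of $X$ act on $N_0$ and fix $Z$, with tangent weights $0$ (44 times) and $1$ (once). Linearizing this action, we get local coordinates $(t,p)\in\C\times\C^{44}$ on $N_0$ in which the homothety of ratio $c$, $0<|c|\leq 1$, is $(t,p)\mapsto(ct,p)$. Choose a point $(t_0,p_0)$ of $N^\circ$ in this chart. It is not fixed by the homotheties, so $t_0\neq 0$. Near the point $Z_1:=(0,0,p_0)$, the points of the subscheme $(y,t,p)$ are therefore
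$$x_i=y+t\,e_i(p),\qquad i\in[1,10],$$
where the $e_i$ are holomorphic and pairwise distinct. Choose a linear form $a$ which separates the $e_i(p_0)$, and put $\tau:=a(x_1)-a(x_2)$. This is the product of $t$ by an invertible function.

Let $L$ be a germ of $\mathcal{I}$ at $Z_1$ of order at most $2$, and let $q$ be its symbol of order $2$. By lemma \ref{generic}, $L$ kills $1$, $a(x_i)$ and $a(x_i)^2$. So $q$ vanishes on each $d(a(x_i))$. Along $t=0$ these covectors are $d(a(y))+a(e_i)\,dt$. They give more than two distinct lines in a plane which contains $d\tau$. So $q(d\tau)$ vanishes along $t=0$. As $L(1)=L(\tau)=0$, the function
$$L(\tau\log\tau)=q(d\tau)/\tau$$
is holomorphic. Hence the left ideal generated by all such $L$ sends $\tau\log\tau$ to holomorphic germs.

On the other hand, let $\mathcal{I}_i$ be the left ideal generated by the vector fields tangent to the fibers of the submersion $x_i$. We have $\bigcap_i\mathcal{I}_i\subset\mathcal{I}$, so $D_N/\mathcal{I}$ is a subquotient of $\bigoplus_iD_N/\mathcal{I}_i$. Each covector in its characteristic variety is therefore of the form $\xi\circ dx_i$, with $\xi\in X^*$. The covector $d\tau$ at $Z_1$ is not of this form, since it is non zero and kills the $\partial/\partial y_\alpha$. So there is a germ $L'\in\mathcal{I}$ at $Z_1$ whose symbol does not vanish at $d\tau$. Multiplying on the left by $(\partial/\partial t)^2$, we may assume that its order $m$ is at least $2$. Then $L'(\tau\log\tau)$ has a pole of order $m-1$ along $t=0$. So $L'$ is not in the ideal generated by the elements of order at most $2$.$\hfill\blacksquare$

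\section{References}

\begin{itemize}
\item {[B.19]} Barlet, D. {\it On symmetric partial differential operators}, arXiv:1911.09347.
\item {[B.21]} Barlet, D. {\it On partial differential operators which annihilate the roots of the universal equation of degree $k$}, arXiv:2101.01895.
\item {[B.26]} Barlet, D. {\it The $\mu$-Trace System}, arXiv:2605.31019.
\item {[B-E]} Buchsbaum, D. and Eisenbud, D. {\it Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. 99 (1977), 447--485.
\item {[E-N]} Eagon, J. and Northcott, D. {\it Ideals defined by matrices and a certain complex associated with them}, Proc. Roy. Soc. London A 269 (1962), 188--204.
\item {[F]} Fogarty, J. {\it Algebraic families on an algebraic surface}, Amer. J. Math. 90 (1968), 511--521.
\item {[G-K-S]} Ga{\l}azka, M., Keneshlou, H. and \v{S}ivic, K. {\it Components of Hilbert schemes of low degree and smoothable algebras}, arXiv:2512.09428.
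\item {[H]} Hartshorne, R. {\it Deformation Theory}, Graduate Texts in Mathematics 257, Springer (2010).
\item {[K]} Kashiwara, M. {\it $D$-modules and Microlocal Calculus}, Translations of Mathematical Monographs 217, Amer. Math. Soc. (2003).
\item {[M]} Macdonald, I. G. {\it Symmetric Functions and Hall Polynomials}, second edition, Oxford University Press (1995).
\item {[NG]} {\it Non-Gorenstein singularities of the smoothable component of the Hilbert scheme}, arXiv:2612.28277.
\item {[S]} Sturmfels, B. {\it Solving algebraic equations in terms of $\mathcal{A}$-hypergeometric series}, Discrete Math. 210 (2000), 171--181.
\end{itemize}

\end{document}
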